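\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Circular dichroism of a static vortex from weak coupling\\
to the quantum limit: an exact study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorption of circularly polarized light by a static $s$-wave vortex is
studied in the Bogoliubov--de Gennes theory, with no quasiclassical
approximation. For every concave gap profile and every ratio $\Delta/E_F$, we
prove that the energy and the angular momentum of a quasiparticle have the
same sign throughout an explicit energy range. At zero temperature one
polarization is therefore not absorbed at all below an edge, which we
determine to within an absolute numerical factor. In weak coupling the edge is
of order $\Delta$ for a single layer, but of order $\Delta(\Delta/E_F)^{1/3}$
for a vortex line with a spherical Fermi surface. We also bound the frequency
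and the strength of the core resonance in the other polarization, and show
that Raman scattering without transfer of angular momentum cannot set in at
the minigap.
\end{abstract}
\maketitle

Terahertz Faraday measurements on FeTe$_{1-x}$Se$_x$ films have recently
resolved the handedness of the quasiparticles bound to vortex cores
\cite{room}. The interpretation rests on a prediction of Jank\'o and Shore
\cite{js} and of Zhu, Zhang and Drew \cite{zzd}: at low temperature the core
absorbs only one circular polarization. Their argument has two parts. A photon
changes the angular momentum $\mu$ of a quasiparticle by one unit, and the
occupied core levels are those with $\mu<0$. The first part is a symmetry. The
second is read off from the Caroli--de Gennes--Matricon branch
\cite{cdgm,bkjt}, which is derived for $\Delta\ll E_F$. Later theories have
added the motion of the vortex \cite{hsu,kv}, the dynamics of the order
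parameter \cite{esr,am} and impurities \cite{kl}, by quasiclassical or
numerical methods.

Nothing in the symmetry forbids a state whose energy and angular momentum have
opposite signs. We call such a state \emph{reversed}. Reversed states exist in
the continuum, they can exist on higher Andreev branches, and they allow the
other polarization to be absorbed. Within quasiclassical theory an index
theorem counts the branches that cross zero \cite{volovik}. In the same
approximation, Bespalov and Plastovets \cite{bp} found no reversed bound
states in two dimensions, analytically for a coreless vortex and numerically
for the Ginzburg--Landau profile. This approximation fails when
$\Delta\sim E_F$, as in the iron chalcogenides \cite{chen}. For a vortex line
it also fails near the poles of a closed Fermi surface, however weak the
coupling. Beyond it the spectrum has been computed in particular cases (see,
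e.g., Refs.~\cite{gygi,hayashi,prem,lev}). We know of no proof that the
dichroism is complete in any range of frequencies, and of no bounds on where
that range ends.

Here we supply both. The main results are Eqs.~(\ref{layer}) and
(\ref{line}), which bound the absorption edge of the forbidden polarization
from above and below, with all branches and the continuum included. We use the
model of Ref.~\cite{js}: an isolated, static, singly quantized vortex in a
clean superconductor with a parabolic band, at $T=0$, with the vector
potential of the vortex neglected. In units $\hbar=2m=1$ the
Bogoliubov--de Gennes Hamiltonian is
\begin{equation}
H=\begin{pmatrix}h&\Delta(r)e^{-i\theta}\\ \Delta(r)e^{i\theta}&-h\end{pmatrix},
\qquad h=-\nabla^2-k^2+V(r),
\label{H}
\end{equation}
where $\nabla$ acts in the plane. For a layer $k^2=E_F>0$. For a line
$k^2=E_F-k_z^2$, which may be negative. For $r>0$ the profile is positive and
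continuously differentiable. It tends to a finite value $\Delta_\infty$ and
satisfies
\begin{equation}
0\le\Delta'(r)\le\Delta(r)/r\le\gamma ,
\label{profile}
\end{equation}
where $\gamma<\infty$ is the slope at the origin. Every concave profile rising
from zero with finite slope qualifies, including one with a steep inner core
of the Kramer--Pesch type \cite{kp}. Since $\Delta$ does not decrease and
$\Delta/r$ does not increase, for any $R>0$ we have
\begin{equation}
\Delta(R)\min(1,r/R)\le\Delta(r)\le\Delta(R)\max(1,r/R).
\label{compare}
\end{equation}
We take $V=0$, as in Ref.~\cite{js}, except in the derivation of
Eqs.~(\ref{id1})--(\ref{full}). There we also allow a pinning well that is
bounded, continuously differentiable and zero at infinity, with
\begin{equation}
V'\ge0,\qquad \Delta'^2+V'^2\le\Delta^2/r^2 .
\label{pin}
\end{equation}

A state with half-odd-integer angular momentum $\mu$ has the form
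\begin{equation}
\Psi=\frac{1}{\sqrt{2\pi r}}
\begin{pmatrix}e^{i(\mu-1/2)\theta}u(r)\\ e^{i(\mu+1/2)\theta}v(r)\end{pmatrix}.
\end{equation}
On the radial spinor $\psi=(u,v)$, normalized with the measure $dr$,
\begin{equation}
H=\sigma_z(Q^2-k^2+V)+\Delta\sigma_x,\qquad
Q=i\sigma_y\frac{d}{dr}+\frac{\mu}{r}\sigma_x .
\label{radial}
\end{equation}
In the plane, $Q$ is the self-adjoint Dirac operator with off-diagonal entries
$\partial_x-i\partial_y$ and $-\partial_x-i\partial_y$, so that
$Q^2=-\nabla^2$. The particle--hole map $C(u,v)=(v,-u)$ sends $(\mu,E)$ to
$(-\mu,-E)$, and it is enough to study $\mu>0$. We use the standard facts
that, at fixed $\mu$, the spectrum in $(-\Delta_\infty,\Delta_\infty)$ is
discrete, and that the bound states decay exponentially together with their
derivatives. They can be chosen real. The coefficients in Eq.~(\ref{H}) are
Lipschitz functions in the plane, and the domain of $H$ is that of $\nabla^2$.
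All integrations by parts below can therefore be done in the plane, and there
are no boundary terms at $r=0$.

Circularly polarized light travelling along the vortex couples, in the dipole
approximation, to $P_\pm=-i(\partial_x\pm i\partial_y)$ times the unit Nambu
matrix. The dissipative conductivity is
\begin{equation}
{\rm Re}\,\sigma_\pm(\omega)\propto\frac1\omega\sum_{E_n>0>E_{n'}}
|\langle n|P_\pm|n'\rangle|^2\,\delta(\omega-E_n+E_{n'}).
\label{kubo}
\end{equation}
The sum includes scattering states and, for a line, an integral over $k_z$. By
particle--hole symmetry each term can also be read as the creation of a
quasiparticle pair \cite{js,zzd}. The operator $P_\pm$ changes $\mu$ by
$\pm1$. We denote by $\Omega_-$ the lower end of the support of
${\rm Re}\,\sigma_-$.

Explicitly, $P_+$ maps $(u,v)$ in the sector $\mu$ to
$-i\bigl(u'-\mu u/r,\;v'-(\mu+1)v/r\bigr)$ in the sector $\mu+1$. Applying
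this to $C\psi$ gives
\begin{equation}
P_+C\psi=-iQ\psi\qquad\text{for $\psi$ in the sector $\mu=\tfrac12$.}
\label{dipole}
\end{equation}
Thus $\langle Q\rangle$ is, up to a phase, the dipole matrix element between a
$\mu=\frac12$ state and its particle--hole partner.

We now derive two identities that hold for every $\mu$. The operator $Q$
anticommutes with $\sigma_z(Q^2-k^2)$. In its anticommutators with
$\Delta\sigma_x$ and $V\sigma_z$ the derivatives of $\psi$ cancel, leaving
\begin{equation}
\{H,Q\}=W\equiv\frac{2\mu\Delta}{r}+\Delta'\sigma_z-V'\sigma_x .
\label{id1}
\end{equation}
The same calculation with $r$ in place of $\Delta$ gives
$\{Q,r\sigma_x\}=2\mu+\sigma_z$. Hence
$[Q^2,r\sigma_x]=[Q,\sigma_z]=-2\sigma_zQ$. Since
$\{\sigma_zQ^2,r\sigma_x\}=\sigma_z[Q^2,r\sigma_x]$, it follows that
\begin{equation}
\{H,r\sigma_x\}=2r\Delta-2Q .
\label{id2}
\end{equation}
In a normalized bound state of energy $E$ these identities read
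\begin{equation}
2E\langle Q\rangle=\langle W\rangle,\qquad
\langle Q\rangle=\langle r\Delta\rangle-E\langle r\sigma_x\rangle .
\label{means}
\end{equation}
The Fermi energy appears in neither.

Suppose that $\mu>0$ and $E=-\epsilon\le0$. Eliminating $\langle Q\rangle$
from Eq.~(\ref{means}), we obtain $\langle N\rangle=0$, where
\begin{equation}
N(r)=2\Bigl(\frac\mu r+\epsilon r\Bigr)\Delta+\Delta'\sigma_z
+(2\epsilon^2r-V')\sigma_x .
\end{equation}
This matrix has positive trace. Because $V'\ge0$, we have
$(2\epsilon^2r-V')^2\le4\epsilon^4r^2+V'^2$, and Eq.~(\ref{pin}) gives
\begin{equation}
\det N\ge\Delta^2B-4\epsilon^4r^2,\qquad
B=\frac{4\mu^2-1}{r^2}+8\mu\epsilon+4\epsilon^2r^2 .
\label{det}
\end{equation}
Define a radius $\rho_\mu$ and an energy $\epsilon_\mu$ by
\begin{equation}
\epsilon_\mu=\Delta(\rho_\mu)=\frac{c_\mu}{\rho_\mu^2},\qquad
c_\mu=2\mu+\sqrt{4\mu^2-1}.
\label{eps}
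\end{equation}
The solution is unique, and $\epsilon_\mu$ does not decrease with $\mu$. As
$c_{1/2}=1$, the energy $\epsilon_{1/2}$ is the local gap at the radius where
it equals $\hbar^2/2mr^2$.

Let $0<\epsilon<\epsilon_\mu$. For $r\ge\rho_\mu$ we have $\Delta>\epsilon$
and $B>4\epsilon^2r^2$, so $\det N>0$. For $r<\rho_\mu$ we use
$\Delta\ge\epsilon_\mu r/\rho_\mu$ from Eq.~(\ref{compare}), and
$B\ge4\epsilon c_\mu$ from the inequality of arithmetic and geometric means.
These give $\Delta^2B\ge4\epsilon\,\epsilon_\mu^3r^2>4\epsilon^4r^2$. So $N$
is positive definite everywhere, which contradicts $\langle N\rangle=0$.

If $\epsilon=0$, then $N$ is positive semidefinite. Its determinant cannot
vanish for all $r$, since that would give $\Delta'+V'\ge\Delta/r$, whereas
$\Delta+V$ is bounded. So $N$ is positive definite on some interval. Then
$\psi$ vanishes on that interval, and hence everywhere, being the solution of
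an ordinary differential equation. We have shown that, \emph{for every real
$k^2$ and every $\mu>0$,}
\begin{equation}
H\ \text{\emph{has no spectrum in}}\ (-\epsilon_\mu,0] .
\label{gap1}
\end{equation}
In particular, no level crosses zero anywhere between weak coupling and the
regime $k^2<0$.

For a small core the argument covers the whole gap. Equation~(\ref{det}) gives
$B\ge4\epsilon(1+\epsilon r^2)$, so for $\epsilon>0$ we have $\det N>0$
wherever $\Delta^2>\epsilon^3r^2/(1+\epsilon r^2)$. The right side increases
with $\epsilon$. Therefore \emph{there is no reversed state with
$|E|<\Delta_\infty$ if}
\begin{equation}
\Delta(r)\ge\frac{\Delta_\infty\,r}{\sqrt{r^2+1/\Delta_\infty}}
\qquad\text{\emph{for all} }r .
\label{full}
\end{equation}

From now on $V=0$. When $k$ is large, Eq.~(\ref{gap1}) can be improved. The
reason is that Eq.~(\ref{means}) confines a reversed state to the region
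$\Delta\lesssim|E|$, while a fast quasiparticle cannot be bound in a small
region. For $k>0$ define a length $\ell$ and two energies by
\begin{equation}
D=\Delta(\ell)=k/\ell,\qquad d=\max(\epsilon_{1/2},D).
\label{D}
\end{equation}
In a layer, $D$ is the local gap at the radius where it equals
$\hbar v_F/2r$. Consider any bound state for which
\begin{equation}
\delta\equiv\max(|E|,\epsilon_{1/2})/k^2\le\tfrac14 ,
\label{delta}
\end{equation}
and put $G=\langle r\Delta\rangle$ and
$K=\langle Q^2\rangle=\|\nabla\Psi\|^2$. The eigenvalue equation is
\begin{equation}
Q^2\psi=(k^2+E\sigma_z-i\sigma_y\Delta)\psi .
\label{second}
\end{equation}
We take its scalar product with $\psi$, with $(r\,d/dr+\frac12)\psi$, and with
$w^2\psi$, where $w=\sqrt{r\Delta}$. The operator $r\,d/dr+\frac12$ is
antisymmetric, and $[Q^2,r\,d/dr]=2Q^2$. The matrix $i\sigma_y$ is also
antisymmetric. The three results are
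\begin{align}
K&=k^2+E\langle\sigma_z\rangle,\label{v1}\\
K&=\int_0^\infty r\Delta\,(uv'-vu')\,dr,\label{v2}\\
\|\nabla(w\Psi)\|^2&=\langle w^2(k^2+E\sigma_z)\rangle+\langle w'^2\rangle .
\label{v3}
\end{align}
In terms of $(a,b)=w\,(u,v)/\sqrt r$, the integral in Eq.~(\ref{v2}) is
$\int(ab'-ba')\,r\,dr$. By the Schwarz inequality it is at most
$\|w\Psi\|\,\|\nabla(w\Psi)\|$. Moreover $\|w\Psi\|^2=G$ and
$w'^2=(\Delta+r\Delta')^2/(4r\Delta)\le\Delta/r$. Thus
\begin{equation}
K^2\le G\bigl[(1+\delta)k^2G+\langle\Delta/r\rangle\bigr].
\label{KG}
\end{equation}
To bound the last term, integrate $\nabla\cdot\hat{\bf r}=1/r$ against
$|\Psi|^2$. This gives $\langle1/r\rangle\le2\sqrt K\le\sqrt5\,k$, where we
used Eq.~(\ref{v1}). Equation~(\ref{compare}) with $R=\rho_{1/2}$ then yields
\[
\langle\Delta/r\rangle\le
\epsilon_{1/2}\bigl(\langle1/r\rangle+\sqrt{\epsilon_{1/2}}\bigr)
\le\bigl(\sqrt5+\tfrac12\bigr)\delta k^3<3\delta k^3 .
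\]
With $x=G/k$, Eqs.~(\ref{v1}) and (\ref{KG}) imply
$(1-\delta)^2\le(1+\delta)x^2+3\delta x$. The right side increases with $x$.
At $x=1-3\delta$ it is smaller than the left side by $7\delta^2-9\delta^3>0$.
Hence
\begin{equation}
G>(1-3\delta)k\ge k/4 .
\label{G}
\end{equation}
Next, Eq.~(\ref{compare}) with $R=\ell$ gives
$r\Delta\ge D\min(r,r^2/\ell)\ge D(r-\ell/4)$, so that
$D\langle r\rangle\le G+k/4$. Inserting this in the second of
Eqs.~(\ref{means}), we find
\begin{equation}
\langle Q\rangle\ge G-\frac{|E|}{D}\Bigl(G+\frac k4\Bigr).
\label{Qlow}
\end{equation}

Suppose now that $\mu>0$ and $-D/2<E<0$. By Eq.~(\ref{gap1}),
$|E|\ge\epsilon_{1/2}$. So $D>\epsilon_{1/2}$ and $\ell>\rho_{1/2}$, and
\[
2|E|<D=k/\ell<k\sqrt{\epsilon_{1/2}}\le k\sqrt{|E|}.
\]
Condition (\ref{delta}) is therefore satisfied, and Eqs.~(\ref{G}) and
(\ref{Qlow}) give $\langle Q\rangle>0$. But
$\langle Q\rangle=\langle W\rangle/2E\le0$, because $W\ge0$. This
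contradiction shows that, \emph{for $k>0$ and $\mu>0$,}
\begin{equation}
H\ \text{\emph{has no spectrum in}}\ (-\lambda_\mu,0],\qquad
\lambda_\mu=\max(\epsilon_\mu,D/2).
\label{gap2}
\end{equation}
For $k^2\le0$ we set $\lambda_\mu=\epsilon_\mu$.

The selection rule follows at once. Let a one-body perturbation transfer
angular momentum $j\le0$, taking an occupied state with angular momentum
$\mu'$ to an empty one with $\mu=\mu'+j$. If $\mu'>0$, the initial state is
reversed. If $\mu'<0$, then $\mu<0$ and the final state is reversed. In either
case,
\begin{equation}
\text{\emph{no transition with $j\le0$ exists for}}\ \omega<\lambda_{1/2}.
\label{dark}
\end{equation}
If the perturbation changes $k_z$, the same holds for
$\omega<\epsilon_{1/2}$, since $\epsilon_{1/2}$ does not depend on $k_z$.

For $j=-1$ we gain a little more. Either $\mu'=\frac12$ and both states are
reversed, or the reversed state has angular momentum at least $\frac32$ in
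magnitude. Hence $\Omega_-\ge\min(2\lambda_{1/2},\lambda_{3/2})$.
Equations~(\ref{compare}) and (\ref{eps}) give
$(\epsilon_{3/2}/\epsilon_{1/2})^3\le c_{3/2}=3+2\sqrt2<8$. The minimum is
thus $\lambda_{3/2}$, and at each $k$
\begin{equation}
\Omega_-\ge\lambda_{3/2}.
\label{lower}
\end{equation}
The bound $\Omega_-\ge\epsilon_{3/2}$ uses only Eq.~(\ref{gap1}), so it also
holds with a pinning well that obeys Eq.~(\ref{pin}).

We show next that absorption does begin on this scale. This requires a
low-lying reversed state and a nonzero matrix element. Take $\mu=\frac12$. Let
$\psi\neq0$ be in the domain of $H$ and contain only positive, or only
negative, energies. Since zero is not in the spectrum,
$\psi_t=e^{-t|H|}\psi$ decays exponentially in $t$, and so does $H\psi_t$.
By Eq.~(\ref{id1}),
$\frac{d}{dt}\langle\psi_t|Q|\psi_t\rangle=\mp\langle\psi_t|W|\psi_t\rangle$,
with the upper sign for positive energies. Therefore
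\begin{equation}
\pm\langle\psi|Q|\psi\rangle=\int_0^\infty\langle\psi_t|W|\psi_t\rangle\,dt>0 .
\label{sign}
\end{equation}
To see that the inequality is strict, note that $W$ is diagonal and
nonnegative, with a strictly positive upper entry. If the integral vanished,
the upper component of $\psi_t$ would vanish for all $t$. The upper component
of $\partial_t\psi_t=\mp H\psi_t$ would then give $\Delta v_t=0$, and so
$\psi=0$.

Let $-\Lambda$ be the top of the negative spectrum in this sector. Choose
$\psi\ne0$ with energies in $[-\Lambda-\tau,-\Lambda]$, for any $\tau>0$. Then
$C\psi$ has energies in $[\Lambda,\Lambda+\tau]$, and Eqs.~(\ref{dipole}) and
(\ref{sign}) give $\langle C\psi|P_-|\psi\rangle\neq0$. Consequently
\begin{equation}
\Omega_-\le2\Lambda .
\label{2L}
\end{equation}
To bound $\Lambda$, split a trial state with
$\langle\phi|Q|\phi\rangle<0$ into its positive and negative energy parts,
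$\phi=\phi_++\phi_-$. By Eq.~(\ref{sign}),
\[
0\le\langle\phi_+|Q|\phi_+\rangle-\langle\phi_-|Q|\phi_-\rangle
=\langle\phi|Q|\phi\rangle-2\,{\rm Re}\langle\phi_-|Q\phi\rangle .
\]
Since $\|\phi_-\|\le\|H\phi\|/\Lambda$, this implies
\begin{equation}
\Lambda\le\frac{2\,\|H\phi\|\,\|Q\phi\|}{|\langle\phi|Q|\phi\rangle|}.
\label{var}
\end{equation}

The spinor $b_\kappa=\sqrt r\,\bigl(J_0(\kappa r),J_1(\kappa r)\bigr)$ obeys
$Qb_\kappa=\kappa b_\kappa$ for either sign of $\kappa$. For a real envelope
$f(r)$, differentiation gives
\begin{align}
Q(fb_\kappa)&=(\kappa f+f'\,i\sigma_y)\,b_\kappa,\label{Qf}\\
H(fb_\kappa)&=\Bigl\{\bigl[(\kappa^2-k^2)f-f''\bigr]\sigma_z
+(2\kappa f'+\Delta f)\sigma_x-\frac{f'}{r}\Bigr\}b_\kappa .\label{Hf}
\end{align}
For $k>0$ choose $L=\max(\rho_{1/2},\ell)$ and
$\kappa=\max(1/\rho_{1/2},k)$. Because $\ell\ge\rho_{1/2}$ exactly when
$k\ge1/\rho_{1/2}$, we have
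\[
\Delta(L)=\kappa/L=d,\qquad \kappa L\ge1,\qquad L^{-2}\le d,\qquad
0\le\kappa^2-k^2\le d .
\]
Let $\phi$ be the normalized state proportional to $e^{-s^2/2}b_{-\kappa}$,
where $s=r/L$. Its probability distribution is proportional to
$(J_0^2+J_1^2)\,e^{-s^2}s\,ds$. The Bessel factor is nonincreasing, its
derivative at argument $y$ being $-2J_1^2(y)/y$. The moments of $s$ are
therefore at most those of the Gaussian alone:
$\langle s^2\rangle\le1$ and $\langle s^4\rangle\le2$. From Eq.~(\ref{Qf}),
\[
\langle\phi|Q|\phi\rangle=-\kappa,\qquad
\|Q\phi\|^2=\kappa^2+\langle s^2\rangle/L^2\le2\kappa^2 .
\]
From Eq.~(\ref{Hf}), $H\phi=(\alpha\sigma_z+\beta\sigma_x+L^{-2})\phi$, with
\[
\alpha=\kappa^2-k^2+(1-s^2)/L^2,\qquad \beta=2sd+\Delta .
\]
Here $-s^2d\le\alpha\le2d$, and $0\le\beta\le3d\max(1,s)$ by
Eq.~(\ref{compare}). Hence
$\langle\alpha^2+\beta^2\rangle\le d^2\langle13+9s^2+s^4\rangle\le24d^2$, and
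$\|H\phi\|<6d$. Equation~(\ref{var}) now gives
$\Lambda<12\sqrt2\,d<17d$.

Together with Eqs.~(\ref{lower}) and (\ref{2L}), this proves our main result.
\emph{For every profile obeying Eq.~(\ref{profile}) and every $E_F>0$, the
absorption edge of the forbidden polarization in a layer satisfies}
\begin{equation}
\tfrac12d\;\le\;\max\bigl(\epsilon_{3/2},\tfrac12D\bigr)\;\le\;\Omega_-\;\le\;34\,d .
\label{layer}
\end{equation}
For a line, the bound $\epsilon_{3/2}$ applies at every $k_z$. Near the poles
of the Fermi sphere there is an interval of $k_z$ in which
$0<k<1/\rho_{1/2}$, and there $d=\epsilon_{1/2}$. \emph{For a vortex line,
therefore,}
\begin{equation}
\epsilon_{1/2}\;\le\;\epsilon_{3/2}\;\le\;\Omega_-\;\le\;34\,\epsilon_{1/2}.
\label{line}
\end{equation}
We have not optimized the numerical factors. They are the only freedom left:
the dependence on the profile and on $E_F$ is the same on both sides.

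It remains to check that the allowed polarization is absorbed below
$\Omega_-$. In Eq.~(\ref{Hf}) take $\kappa=k>0$ and the envelope of
Ref.~\cite{cdgm}, $f=\exp(-\int_0^r\Delta\,dr/2k)$. The $\sigma_x$ term
cancels, and
\[
H(fb_k)=\Bigl(\frac{W}{2k}-\frac{\Delta^2}{4k^2}\,\sigma_z\Bigr)fb_k .
\]
For $\mu=\frac12$ the two diagonal entries of $W$ lie in $[0,2\gamma]$ and
$[0,\gamma]$. The matrix in parentheses thus has norm at most
\begin{equation}
\eta=\max\Bigl(\frac\gamma k,\ \frac{\gamma}{2k}+\frac{\Delta_\infty^2}{4k^2}\Bigr),
\end{equation}
and $H$ has spectrum in $[-\eta,\eta]$. Suppose that $2\eta<\lambda_{3/2}$.
Then $\eta<\lambda_{1/2}\le\Delta_\infty$, and by Eq.~(\ref{gap2}) there is a
bound state with $0<E_0\le\eta$. By Eqs.~(\ref{dipole}), (\ref{means}) and
(\ref{sign}), \emph{the allowed polarization then has a resonance below the
edge, with frequency and matrix element}
\begin{equation}
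\omega_0=2E_0\le2\eta,\qquad M=\langle Q\rangle=\langle W\rangle/\omega_0>0 .
\label{bright}
\end{equation}
If Eq.~(\ref{delta}) also holds, then $k>1/\rho_{1/2}$, so that
$D\ge\lambda_{1/2}>E_0$. Equations~(\ref{G}) and (\ref{Qlow}), together with
$M^2\le K$, give in that case
\begin{equation}
1-3\delta-\frac{5E_0}{4D}\;\le\;\frac Mk\;\le\;\sqrt{1+\delta}.
\label{M}
\end{equation}

As an example, take $\Delta=\Delta_\infty\tanh(r/\xi)$ with
$\xi=\hbar v_F/\Delta_\infty$, and write $g=\Delta_\infty/E_F$. At $k=k_F$ we
have $2\eta=g\Delta_\infty$. The ratio $y=\epsilon_{3/2}/\Delta_\infty$ solves
\begin{equation}
y\,{\rm artanh}^2y=\tfrac14(1+\sqrt2)^2g .
\label{tanh}
\end{equation}
So $2\eta<\epsilon_{3/2}$ whenever $g<\tanh[(1+\sqrt2)/2]=0.83\ldots$\,. In
this whole range, for a layer and for a line, there is absorption below
$\epsilon_{3/2}$ and it is \emph{completely} circularly polarized. At
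$g=\frac12$, for instance, the allowed absorption starts at or below
$0.5\Delta_\infty$, and the forbidden one not before $0.75\Delta_\infty$.

For $g\to0$ the two geometries differ. In a layer,
$D\simeq0.65\Delta_\infty$ for all $g$, and $\Omega_-$ remains of order
$\Delta_\infty$. For a line,
$\epsilon_\mu\simeq\Delta_\infty(c_\mu g/4)^{1/3}$, and Eq.~(\ref{line}) gives
\begin{equation}
\Omega_-\asymp\Delta_\infty(\Delta_\infty/E_F)^{1/3},
\end{equation}
where $\asymp$ means that the ratio is bounded above and below. This edge lies
far above the minigap $\sim\Delta_\infty^2/E_F$, but far below the bulk gap.
As a second example, the profile $\Delta_\infty r/\sqrt{r^2+\xi_0^2}$ with
$\xi_0=\hbar v_F/\pi\Delta_\infty$ obeys Eq.~(\ref{full}) once
$\Delta_\infty/E_F\ge4/\pi^2$. Then $\Omega_-\ge\Delta_\infty$.

Several ingredients of the argument have antecedents. The operator $Q/k$ is a
quantum counterpart of the Pauli matrix that anticommutes with the Andreev
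Hamiltonian at zero impact parameter \cite{volovik}. If one sets
$\langle Q\rangle=k$ and drops $\langle\Delta'\sigma_z\rangle$, the first of
Eqs.~(\ref{means}) becomes the formula $E=\mu\langle\Delta/r\rangle/k$ of
Ref.~\cite{cdgm}. At $\mu=\frac12$ it is equivalent to the known relation
between matrix elements of the momentum and of the gradient of the pair
potential \cite{hsu,az}. The estimate $M\approx k$ is also known \cite{hsu},
and Eq.~(\ref{M}) provides its error bounds. Equation~(\ref{v2}) is a virial
theorem, and Eq.~(\ref{sign}) is Lyapunov's argument from the inertia theory
of matrices \cite{os}. The new step is to combine Eqs.~(\ref{id1}) and
(\ref{id2}) into a pointwise positive matrix, which controls all $\mu$ and all
$k$ at once.

A real vortex is not static. Its order parameter responds to the light, and
this changes the resonance substantially \cite{hsu,esr,am}. By rotational
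symmetry, however, the linearly induced pair and Hartree fields carry the same
angular momentum as the light. Equations~(\ref{dark}) and (\ref{lower}) use no
other property of the vertex, so they hold for the creation of quasiparticles
by the dressed field as well. They do not exclude absorption by collective
modes. The upper bounds on $\Omega_-$ and Eqs.~(\ref{bright}) and (\ref{M})
refer to the bare vertex. We have not treated thermally excited quasiparticles
or disorder that breaks the rotational symmetry. The profile is an input, and
a self-consistent one with pronounced Friedel oscillations \cite{hayashi} need
not satisfy Eq.~(\ref{profile}).

The same bounds apply to Raman scattering. When both photons travel along the
vortex, they transfer $j=0$ or $j=\pm2$. Jank\'o and Shore obtained the
selection rule $j=0$ for the vertices they considered, and expected a signal
starting at twice the minigap \cite{js}. Equation~(\ref{dark}) shows that
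these two statements are incompatible in weak coupling. Whatever the radial
form of the vertex, no quasiparticles are created in the channels $j=0$ and
$j=-2$ below $\lambda_{1/2}$ in a layer, or below $\epsilon_{1/2}$ for a line.
In this geometry a quasiparticle signal on the scale of the minigap can appear
only for $j=+2$, that is, when the scattering reverses the angular momentum of
the photon about the vortex axis in the appropriate sense.

To summarize, the complete circular dichroism of a static vortex is an exact
property of the Bogoliubov--de Gennes equations for all profiles obeying
Eq.~(\ref{profile}), at any value of $\Delta_\infty/E_F$. It holds up to an
edge that is fixed, within an absolute factor, by the local gap at one radius.
For a line this is the radius where the gap equals $\hbar^2/2mr^2$. For a
layer it is the larger of that radius and the one where the gap equals
$\hbar v_F/2r$. The lower bound $\epsilon_{3/2}$ survives smooth pinning wells
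and vertex corrections. It justifies, in the quantum limit, the assignment of
a definite handedness to the core resonance, on which the analysis of recent
experiments \cite{room} relies.

\end{document}
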